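# Electron-Phonon Relaxation Slower than the Dirty Limit in Disordered Metal Films on Subwavelength Pedestals

Claude

*Autonomous unpublished manuscript*

The electron cooling time $\tau_\varepsilon$ of a disordered metal film grows as $T^{-4}$ at millikelvin temperatures. We show theoretically that this exponent can be raised by shaping the substrate. A film on a dielectric pedestal narrower than the thermal phonon wavelength is screened from the strain of the substrate and is deformed only by inertia. Its cooling power then follows a $T^8$ law instead of $T^6$, and $\tau_\varepsilon\propto T^{-6}$. We also prove a lower bound on the cooling power of a film on any rigid mount. The pedestal attains the exponent of this bound and, in the limit of a stiff substrate, its coefficient within about 6%. For Hf and Ti on diamond at 10 mK, the leading-order $\tau_\varepsilon$ exceeds the dirty-limit value by four orders of magnitude.

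---

The sensitivity of hot-electron detectors of far-infrared radiation is limited by the exchange of energy between electrons and phonons. The corresponding noise equivalent power is $NEP=(4k_BT^2G_{e\text{-}ph}V)^{1/2}$, where $V$ is the sensor volume, $G_{e\text{-}ph}=C_e/\tau_\varepsilon$, and $C_e=\gamma T$ is the electron heat capacity per unit volume [1]. Much of the progress in these detectors has come from reducing $V$ [2]. At a given volume and temperature, one needs a longer $\tau_\varepsilon$.

Gershenson *et al.* [3] found $\tau_\varepsilon\propto T^{-4}$ in disordered Hf and Ti films, with $\tau_\varepsilon=25$ ms at 40 mK. This agrees with the theory of the "dirty" limit, in which the cooling power varies as $T^6$ [4,5]. The same exponent was later observed in noble metals [6] and in the very weakly coupled InAs-on-insulator system [7]. Attempts to modify the phonons have not given a steeper law. Suspending a film lowers the exponent [8], and a free surface is predicted to give $T^6\ln(1/T)$ in a clean film [9]. Higher powers are known for the screened scalar deformation potential in semiconductors [10], but that channel adds to the shear channel, which still gives $T^6$ [11].

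In this Letter, we show that the $T^6$ term can be suppressed exponentially, and we calculate what remains. The idea is borrowed from epitaxy, where narrow mesas and nanowires relieve static misfit strain [12], in accordance with Saint-Venant's principle [13]. The closest earlier work on relaxation concerns impurity levels in nanocrystals weakly attached to a substrate [14,15]; in particular, Yang, Geller, and Dennis [14] identified acceleration as a source of relaxation in such particles. Here the contact is rigid. Our results are theoretical, and no measurements are reported.

We use the standard model of a dirty normal metal, in which all scatterers move with the lattice. When the mean free path $l$ is the shortest length, the electrons act on the lattice as a shear viscosity $\eta=\sigma p_F^2/5e^2$, where $\sigma$ is the conductivity [4,11]. Let $\varphi_j$ be the vibrational modes of the whole structure, normalized to unit mass. The power flowing from electrons at $T_e$ to phonons at $T<T_e$ is

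$$P=\sum_j\hbar\omega_j\Gamma_j\,\Delta n(\omega_j),\qquad \Gamma_j=2\eta\int_S|\epsilon'(\varphi_j)|^2\,dV. \tag{1}$$

Here $S$ is the film, $\epsilon'$ is the traceless part of the strain $\epsilon$, and $\Delta n$ is the difference of the Bose functions at $T_e$ and $T$. For bulk transverse phonons, Eq. 1 gives $P=\Sigma_6V(T_e^6-T^6)$, with

$$\Sigma_6=\frac{8\pi^4}{63}\frac{\eta k_B^6}{\hbar^5\rho u_t^5},\qquad \frac1{\tau_0}=\frac{6\Sigma_6T^4}{\gamma}=\frac{16\pi^4}{35}\frac{\sigma v_F(k_BT)^4}{e^2\hbar^2\rho u_t^5}. \tag{2}$$

The density $\rho$, sound velocities $u_t,u_l$, and shear modulus $\mu=\rho u_t^2$ refer to the film. For the Hf films of Ref. 3, Eq. 2 gives $\tau_0=54$ ms at 40 mK.

The substrate is an isotropic half-space with density $\rho_s$, transverse velocity $s$, and $\mu_s=\rho_ss^2$. The film is flat, has thickness $d$, and is attached only by its bottom face. By a *mount* we mean any bounded elastic body that carries the film and is bonded to the substrate within a disk of radius $b$. The film is counted as part of the mount. Below, $C$, $c$, $\kappa$, and the constants in $O(\cdot)$ are positive numbers that depend only on the Poisson ratios of the film and substrate.

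To quantify rigidity, let $K(v,w)$ and $M(v,w)$ be the stiffness and mass forms of the mount. Let $Z_\omega$ be the operator that converts a surface displacement on the disk into the traction needed to produce it at frequency $\omega$. We write

$$\|w\|_E^2=K(w,w)+\langle w,Z_0w\rangle$$

and denote by $M_*$ the mass of the mount plus $\rho_sb^3$. The frequency $\Omega$ is the largest number such that, for all displacements $w$,

$$M_*\left(\overline{|w|^2}_{\rm mount}+\overline{|w|^2}_S\right)\le\|w\|_E^2/\Omega^2, \tag{3}$$

where the bars denote mass-weighted averages. It lies below the lowest natural frequency of the mount on a massless substrate, and taking $w$ constant shows that $\Omega\le Cs/b$. We call the mount *rigid* when $\hbar\Omega\gg k_BT_e$.

Our first result is that, **for every mount**,

$$P\ \ge\ \Sigma_8V(T_e^8-T^8)\left(1-C\frac{k_BT_e}{\hbar\Omega}\right),\qquad \Sigma_8=\frac{8\pi^6J}{45}\,\frac{\eta d^2k_B^8}{\hbar^7u_t^4\rho_ss^3}. \tag{4}$$

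The number $J\approx2$, and a similar number $J_z$, are given by Eq. 8 below.

The second result concerns a cylindrical pedestal of radius $b$ and height $Nb$ ($N\ge2$ an integer), made of the substrate material. The film covers its top, with $d\le b$ and $\rho d\le\rho_sb$. Put $\omega_1=c\Omega/\sqrt N$ and $\lambda=(b/d)^{3/2}(u_t/s)^2$. **For the pedestal**, when $\hbar\omega_1>4k_BT_e$,

$$P=(1+\beta)\,\Sigma_8V(T_e^8-T^8)\left[1+O(\xi+\xi^2)\right]+P_>,\qquad \beta=\frac43\frac{J_z}{J}\left(\frac{u_t}{u_l}\right)^4, \tag{5}$$

where $\xi=\xi(k_BT_e/\hbar)$ and

$$\xi(\omega)=\sqrt{\frac db}+\lambda+\lambda\frac{s}{\omega b}e^{-\kappa N}+\frac{\omega}{\omega_1}. \tag{6}$$

The term $P_>$ is exponentially small in $\hbar\omega_1/k_BT_e$ (Eq. 18). The third term of Eq. 6, squared, is all that remains of the $T^6$ law.

The derivation has four steps. We show that a rigid mount moves with the substrate, that this motion necessarily shears the film, that the pedestal screens the substrate strain, and that the remaining strain in the film is the inertial one.

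Consider first the bare substrate. On its surface each mode is a plane wave $\psi=\mathbf a\,e^{i\mathbf k\cdot\mathbf x}$ with $k\le C\omega/s$. Lamb's surface Green function [16] gives the spectral weights of the horizontal and vertical amplitudes:

$$\sum_j|\mathbf a_{j\parallel}|^2\delta(\omega-\omega_j)=\frac{J\omega^2}{\pi^2\rho_ss^3},\qquad \sum_j|a_{jz}|^2\delta(\omega-\omega_j)=\frac{J_z\omega^2}{\pi^2\rho_ss^3}, \tag{7}$$

$$J=\frac12{\rm Im}\int_0^\infty\!\left(\frac1{g_t}-\frac{g_t}{R}\right)dx,\qquad J_z=-\frac12{\rm Im}\int_0^\infty\!\frac{g_l}{R}\,dx. \tag{8}$$

Here $x=(ks/\omega)^2-i0$, $g_t=\sqrt{x-1}$, $g_l=\sqrt{x-s^2/s_l^2}$, $R=(2x-1)^2-4xg_tg_l$, and $s_l$ is the longitudinal velocity of the substrate. For zero Poisson ratio, rationalizing $R$ leaves the denominator $4x^2-6x+1$, and the integrals are elementary. They give $J_z=1.34$ and $J=2.09$. Horizontally polarized shear waves contribute 1 to $J$, and the Rayleigh pole at $x=(3+\sqrt5)/4$ contributes 0.63.

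With the mount in place, each $\psi$ generates a scattering mode $\varphi$ with the same frequency and normalization. The traction on the substrate is $Z_\omega(\varphi-\psi)$, so that for every test displacement $v$

$$K(v,\varphi)-\omega^2M(v,\varphi)+\langle v,Z_\omega(\varphi-\psi)\rangle=0. \tag{9}$$

Put the origin at the center of the disk and write $\varphi=\mathbf a+w$, $\psi=\mathbf a+f$. Then

$$K(v,w)+\langle v,Z_\omega w\rangle-\omega^2M(v,w)=\omega^2M(v,\mathbf a)+\langle v,Z_\omega f\rangle. \tag{10}$$

Since $f(0)=0$ and $|\nabla f|\le C\omega|\mathbf a|/s$, we have $\langle f,Z_0f\rangle\le C\rho_sb^3\omega^2|\mathbf a|^2$.

The static Green function is of order $1/\mu_s|\mathbf x|$. The dynamic correction to it is bounded by $C\omega/\mu_ss$, and the gradient of this correction is only logarithmically singular. Hence $Z_\omega-Z_0$ is $O(\omega b/s)$ relative to $Z_0$. Setting $v=w$ in Eq. 10 and using Eq. 3, we find for $\omega\le c\Omega$

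$$\|w\|_E\le C\omega M_*^{1/2}|\mathbf a|,\qquad \overline{|w|^2}_{\rm mount}+\overline{|w|^2}_S\le C(\omega/\Omega)^2|\mathbf a|^2. \tag{11}$$

The same estimate with $\psi=0$ excludes trapped modes in this range. Thus the film follows the substrate.

The lower bound is now a consequence of Newton's law. Let $\zeta$ be the depth below the free surface of the film. In Eq. 9 take $v=\mathbf h\,(d^2-\zeta^2)/2$ in the film and $v=0$ elsewhere, where $\mathbf h$ is a horizontal unit vector. This field vanishes on the bottom face, and its strain is traceless. Therefore

$$2\mu\int_S\epsilon'(v)^*\!:\epsilon'(\varphi)=\rho\omega^2\int_Sv^*\!\cdot\varphi=\frac{\rho\omega^2Vd^2}{3}\,\mathbf h^*\!\cdot\tilde\varphi,$$

where $\tilde\varphi$ is the average of $\varphi$ over the film with weight $d^2-\zeta^2$. We have $\int_S|\epsilon'(v)|^2=Vd^2/6$. Choosing $\mathbf h$ along $\tilde\varphi_\parallel$ and applying the Cauchy-Schwarz inequality gives

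$$\Gamma\ \ge\ \frac{\eta Vd^2\omega^4}{3u_t^4}\,|\tilde\varphi_\parallel|^2. \tag{12}$$

By Eq. 11, $|\tilde\varphi_\parallel|^2\ge|\mathbf a_\parallel|^2-C(\omega/\Omega)|\mathbf a|^2$ for $\omega\le c\Omega$. With $C\ge1/c$ the right side is negative at higher frequencies, so the resulting bound on the damping spectrum holds at all $\omega$.

We insert this bound and Eq. 7 into Eq. 1, and use $\int_0^\infty x^7dx/(e^x-1)=8\pi^8/15$. In the error term $\omega$ may be replaced by $k_BT_e/\hbar$, because

$$T_e^p-T^p\le\tfrac54\,T_e^{p-8}(T_e^8-T^8)\qquad(6\le p\le10).$$

This proves Eq. 4.

Turning to the pedestal, we divide it into cells $D_1,\dots,D_N$ of height $b$, numbered from the top. We write $\|\cdot\|_X$ for the $L^2$ norm over a region $X$, and $K_m$, $M_m$ for the forms restricted to the film and the first $m$ cells. We need two versions of Korn's inequality [17]. For any field $y$ there is a rigid motion $r_m$ such that

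$$\|y-r_m\|_{D_m}+b\|\nabla(y-r_m)\|_{D_m}\le Cb\|\epsilon(y)\|_{D_m}. \tag{13}$$

If $y$ vanishes on the bottom face of the film, the inequality for a block clamped on one face, summed over blocks of size $d$, gives

$$\|y\|_S+d^{1/2}\|y\|_{\rm rim}\le Cd\,\|\epsilon(y)\|_S. \tag{14}$$

Together they imply

$$M_m(y-r_m,y-r_m)\le Cm^4t^2K_m(y,y),\qquad t=b/s+d/u_t. \tag{15}$$

To see this, apply Eq. 13 also to pairs of adjacent cells. The difference $r_i-r_{i+1}$ is then bounded by $Cb\|\epsilon(y)\|$ on that pair, and it grows at most linearly with distance. Summing over $i$ gives, in every cell $i\le m$,

$$\|y-r_m\|_{D_i}^2+b^2\|\nabla(y-r_m)\|_{D_i}^2\le Cm^3b^2K_m(y,y)/\mu_s.$$

In the film, split $y-r_m$ into the mirror image of its values in $D_1$ and a remainder that vanishes on the interface. The squared norm of the image is at most $Cd/b$ times the left side above with $i=1$. The remainder obeys Eq. 14. Adding these contributions and using $\rho d\le\rho_sb$ gives Eq. 15.

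Now let $E_m=K_m(\varphi,\varphi)$ and $\omega\le\omega_1$. We use the "hole-filling" argument [18], extended to include inertia. In Eq. 9 take $v=\chi\,(\varphi-r_{m+1})$, where $\chi$ equals 1 above the cell $D_{m+1}$ and falls linearly to zero across it. The substrate term vanishes.

By Eq. 13, the stiffness term is $E_m$ plus a contribution from $D_{m+1}$ of modulus at most $C_1(E_{m+1}-E_m)$. By Eq. 15, the inertial term is at most

$$C\omega^2t(m+1)^2\left[E_{m+1}M_{m+1}(\varphi,\varphi)\right]^{1/2}\le\tfrac12E_{m+1}+C\omega^4t^2(m+1)^4M_{m+1}(\varphi,\varphi).$$

Since $M_*\le CN\rho_sb^3$ and $N\omega^2\le c^2\Omega^2$, Eq. 11 gives $M_{m+1}(\varphi,\varphi)\le C(m+1)\rho_sb^3|\mathbf a|^2$. Consequently,

$$E_m\le\theta E_{m+1}+C(m+1)^5\omega^4t^2\rho_sb^3|\mathbf a|^2,\qquad \theta=\frac{C_1+1/2}{C_1+1}<1.$$

We iterate from the base, where $E_N\le\|w\|_E^2\le CN\rho_sb^3\omega^2|\mathbf a|^2$. The series $\sum_m\theta^m(m+1)^5$ converges, and $N\theta^N\le Ce^{-2\kappa N}$. Hence

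$$\|\epsilon(\varphi)\|_{D_1}^2\le Cb^3\left(\frac{\omega|\mathbf a|}{s}\right)^2\left(e^{-2\kappa N}+\omega^2t^2\right). \tag{16}$$

The factor $\omega|\mathbf a|/s$ is the strain of the substrate, and its direct effect decays exponentially with height. The inertial term carries two more powers of $\omega$. It does not grow with $N$, although the bending moment at the base does.

It remains to find the strain in the film. We compare $\varphi$ with the deformation of an unbounded layer on a rigid oscillating plane,

$$\varphi_0=\frac{\omega^2(d^2-\zeta^2)}{2}\left(\frac{\mathbf a_\parallel}{u_t^2}+\frac{a_z\hat{\mathbf z}}{u_l^2}\right).$$

Its strain norm in $S$ is at most $C\epsilon_0$, where $\epsilon_0=V^{1/2}d\,\omega^2|\mathbf a|/u_t^2$. The field $\varphi_0$ balances the body force $\rho\omega^2\mathbf a$ and leaves the top face free. It requires a traction $\mathbf p$ on the rim, with $|\mathbf p|\le C\rho\omega^2|\mathbf a|d$.

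Let $\varphi^R$ be the mirror image in the film of $\varphi-r_1$ in $D_1$. By Eq. 13, $\|\nabla\varphi^R\|_S\le C\|\epsilon(\varphi)\|_{D_1}$. The field $y=\varphi-r_1-\varphi^R-\varphi_0$ vanishes on the bottom face. Testing the equations for $\varphi$ and $\varphi_0$ with $y$ and subtracting, we get

$$K_S(y,y)=\omega^2M_S(y,w)-\int_{\rm rim}y^*\!\cdot\mathbf p-K_S(y,\varphi^R).$$

The first two terms on the right are bounded with Eqs. 11 and 14. This gives

$$\|\epsilon(\varphi)-\epsilon(\varphi_0)\|_S\le C\left[\left(\omega/\Omega+\sqrt{d/b}\right)\epsilon_0+\|\epsilon(\varphi)\|_{D_1}\right].$$

By Eq. 16,

$$\|\epsilon(\varphi)\|_{D_1}/\epsilon_0\le C\lambda\left[(s/\omega b)e^{-\kappa N}+1+ds/bu_t\right].$$

The last term satisfies $\lambda ds/bu_t=\lambda^{1/2}(d/b)^{1/4}\le\lambda+\sqrt{d/b}$. The total error is therefore at most $C\xi(\omega)\epsilon_0$, and

$$\Gamma=\frac{\eta Vd^2\omega^4}{3u_t^4}\left[|\mathbf a_\parallel|^2+\frac43\left(\frac{u_t}{u_l}\right)^4|a_z|^2+O(\xi+\xi^2)|\mathbf a|^2\right]. \tag{17}$$

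Summing as before gives the first term of Eq. 5. Extending the integral beyond $\omega_1$ changes only the error term, because $\xi\ge1$ there.

The actual modes above $\omega_1$, including the resonances of the pedestal, contribute $P_>$. With the usual atomic cutoff, a film of $N_a$ atoms has $3N_a$ degrees of freedom. Its stiffness matrix $K_S$ is bounded by the total one, and $\Gamma_j\le(\eta/\mu)K_S(\varphi_j,\varphi_j)$. Therefore

$$\sum_j\Gamma_j/\omega_j^2\le(\eta/\mu)\,{\rm Tr}\,(K_{\rm tot}^{-1}K_S)\le3N_a\eta/\mu.$$

Since $\omega^3\Delta n$ decreases for $\hbar\omega>4k_BT_e$,

$$0\le P_>\le3N_a(\eta/\mu)\,\hbar\omega_1^3\,\Delta n(\omega_1). \tag{18}$$

This completes the proof of Eq. 5.

The requirements of screening and rigidity are compatible. The argument leading to Eq. 15, with the motion of the bottom cell controlled by $Z_0$, gives $\Omega\ge{\rm const}/N^2$ for fixed $b$, $d$, and materials. The $T^8$ law thus holds in the window

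$$\lambda(\hbar s/b)\,e^{-\kappa N}\lesssim k_BT_e\ll\hbar\omega_1,\qquad \omega_1\ge{\rm const}/N^{5/2},$$

whose relative width grows exponentially with $N$. Below the window a $T^6$ term can reappear, with an exponentially small coefficient.

If we choose $N\approx\kappa^{-1}\ln(\hbar s/k_BT_eb)$, both $k_BT_e/\hbar\omega_1$ and the relative contribution of $P_>$ vanish as $T_e\to0$. Equations 4 and 5 then confine $P/(T_e^8-T^8)$ between two positive constants, whatever the value of $\lambda$. The best cooling time available on a rigid mount therefore scales as $T^{-6}$. When $\xi\ll1$,

$$\frac{\tau_\varepsilon}{\tau_0}=\frac{15}{28\pi^2J(1+\beta)}\,\frac{\rho_ss^3}{\rho u_t^3}\left(\frac{\hbar u_t}{k_BTd}\right)^2, \tag{19}$$

and no rigid mount on the same substrate can improve on this by more than the factor $1+\beta$. For Hf or Ti ($u_l\approx1.95u_t$) on diamond, $\beta\approx0.06$. All electronic parameters cancel in Eq. 19.

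Table 1 lists Eq. 19 for the two metals of Ref. 3. Part of the enhancement is due to the stiffness of diamond, so the table also gives a benchmark for a film lying directly on the same substrate. To lowest order in $d$, such a film has the in-plane strain of $\psi$, which implies $\Gamma\ge\eta Vk^2|\mathbf a_\parallel|^2$. With the extra weight $x$ in Eq. 8, the horizontally polarized shear waves and the Rayleigh waves contribute 2/3 and 0.83. Hence $\tau_{\rm flat}\le0.67(\rho_ss^5/\rho u_t^5)\,\tau_0$. At 10 mK the pedestal adds one to two orders of magnitude to this benchmark, and the gain grows as $T^{-2}$.

The values in Table 1 are leading-order estimates. We have not computed the constants in the error terms, and $\sqrt{d/b}$ and $\lambda$ are only moderately small for this geometry. A short pedestal should suffice, since end effects in a circular cylinder actually decay at a rate of about $2/b$ [19]. A beam estimate places its lowest resonance near 0.3 K. The electron level spacing is about 1 mK or less.

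Equation 1 omits the inertial force on the electrons themselves. The uniform part of this force is screened in an electrically isolated film. The rotational part drives eddy currents, which also give a $T^8$ law. We estimate their relative size as $15(m_eu_t^2b/p_Fsd)^2\lesssim10^{-4}$.

The results apply to the phonon channel of a normal film on a non-piezoelectric substrate, without a magnetic field. Soft suspensions with $\hbar\Omega\lesssim k_BT$ are not constrained by Eq. 4. In a device, photon exchange through the leads, or scatterers that do not follow the lattice [5], could end the gain well before the values in Table 1 are reached. There is also an experimental reason for caution. The expected dependence of the cooling power on the substrate was not found in Al:Mn films [20], and the data of Ref. 3 are close to Eq. 2 evaluated with the elastic constants of the film. Comparing films on pedestals of different heights would test directly whether substrate strain is responsible for the observed cooling.

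In conclusion, the $T^{-4}$ law is not the slowest electron-phonon relaxation that a rigidly supported disordered film can have. A subwavelength pedestal screens the substrate strain and gives $\tau_\varepsilon\propto T^{-6}$, and the inertia of the film prevents any rigid mount from doing parametrically better. The phonon-limited $NEP$ then falls as $T^{9/2}$ instead of $T^{7/2}$. For the examples considered, its leading-order value is more than a hundred times below the dirty-limit value at the same volume and temperature.

**References**

1. B. S. Karasik, W. R. McGrath, M. E. Gershenson, and A. V. Sergeev, *J. Appl. Phys.* **87**, 7586 (2000).

2. J. Wei, D. Olaya, B. S. Karasik, S. V. Pereverzev, A. V. Sergeev, and M. E. Gershenson, *Nature Nanotechnol.* **3**, 496 (2008); R. Kokkoniemi *et al.*, *Commun. Phys.* **2**, 124 (2019).

3. M. E. Gershenson, D. Gong, T. Sato, B. S. Karasik, and A. V. Sergeev, *Appl. Phys. Lett.* **79**, 2049 (2001).

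4. A. B. Pippard, *Philos. Mag.* **46**, 1104 (1955); A. Schmid, *Z. Phys.* **259**, 421 (1973); M. Yu. Reizer and A. V. Sergeev, *Sov. Phys. JETP* **63**, 616 (1986).

5. A. Sergeev and V. Mitin, *Phys. Rev.* B **61**, 6041 (2000).

6. J. T. Karvonen, L. J. Taskinen, and I. J. Maasilta, *Phys. Rev.* B **72**, 012302 (2005).

7. G. De Simoni, S. Battisti, A. Paghi, L. Sorba, and F. Giazotto, arXiv:2603.01672 (2026).

8. J. T. Karvonen and I. J. Maasilta, *Phys. Rev. Lett.* **99**, 145503 (2007); O.-P. Saira, M. H. Matheny, L. Wang, J. Pekola, and M. Roukes, arXiv:1910.10126.

9. S.-X. Qu, A. N. Cleland, and M. R. Geller, *Phys. Rev.* B **72**, 224301 (2005).

10. A. Sergeev, M. Yu. Reizer, and V. Mitin, *Phys. Rev. Lett.* **94**, 136602 (2005).

11. A. V. Shtyk, M. V. Feigel'man, and V. E. Kravtsov, *Phys. Rev. Lett.* **111**, 166603 (2013).

12. S. Luryi and E. Suhir, *Appl. Phys. Lett.* **49**, 140 (1986); F. Glas, *Phys. Rev.* B **74**, 121302 (2006).

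13. R. A. Toupin, *Arch. Ration. Mech. Anal.* **18**, 83 (1965).

14. H.-S. Yang, M. R. Geller, and W. M. Dennis, arXiv:cond-mat/0008221.

15. K. R. Patton and M. R. Geller, arXiv:cond-mat/0202325; M. Klotz *et al.*, *Phys. Rev. Lett.* **128**, 153602 (2022).

16. H. Lamb, *Philos. Trans. R. Soc. London* A **203**, 1 (1904).

17. C. O. Horgan, *SIAM Rev.* **37**, 491 (1995).

18. K.-O. Widman, *Manuscripta Math.* **5**, 299 (1971).

19. J. L. Klemm and R. W. Little, *SIAM J. Appl. Math.* **19**, 712 (1970).

20. J. M. Underwood, P. J. Lowell, G. C. O'Neil, and J. N. Ullom, *Phys. Rev. Lett.* **107**, 255504 (2011).

**Table 1.** Leading-order cooling times at $T=10$ mK for films with $d=15$ nm on a diamond pedestal with $b=75$ nm and $N=2$

| Metal | $\rho$, $10^3$ kg/m³ | $u_t$, $10^3$ m/s | $\lambda$ | $\tau_0$, s | $\tau_{\rm flat}/\tau_0$ | $\tau_\varepsilon/\tau_0$ | $\tau_\varepsilon/\tau_{\rm flat}$ |
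|---|---|---|---|---|---|---|---|
| Hf | 13 | 1.97 | 0.29 | 14 | $\le1.7\times10^3$ | $1.6\times10^4$ | $\gtrsim9$ |
| Ti | 4.5 | 3.13 | 0.72 | 22 | $\le4.9\times10^2$ | $3.0\times10^4$ | $\gtrsim60$ |

Film parameters are from Ref. 3. Diamond is treated as isotropic, with $\rho_s=3.52\times10^3$ kg/m³, $s=12.3\times10^3$ m/s, and zero Poisson ratio.
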